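\documentclass[12pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \F {\mathcal F}
\def \G {\mathcal G}
\def \PP {\mathcal P}
\def \QQ {\mathcal Q}
\def \RR {\mathcal R}
\def \cS {\mathcal S}
\def \a {\alpha}
\def \b {\beta}
\def \s {\sigma}

\begin{document}

\title[Pairwise mixing implies mixing of all orders]{Pairwise mixing implies mixing of all orders along polynomials in minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an abelian group $\Gamma$ act minimally on a compact space, and let $g_0,\ldots,g_k$ be polynomial sequences in $\Gamma$. We prove that
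$\{n: g_0(n)^{-1}U_0\cap\ldots\cap g_k(n)^{-1}U_k\neq\emptyset\}$
is an IP$^*$-set for all non-empty open sets $U_0,\ldots,U_k$ if and only if the same is true for each pair $g_i,g_j$ with $i\ne j$. Nothing is assumed about the individual elements of $\Gamma$. The criterion also holds along a fixed IP-set, along every idempotent ultrafilter, and for generalized polynomials in several variables. In addition, we extend the theorem of Cao and Shao on mild mixing of all orders to nilpotent groups, and answer their two questions on weakly mixing actions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\
\medskip

Mild mixing is the form of mixing that is measured by IP-sets. An {\em IP-set} in $\Z^r$ is an infinite set consisting of all sums $n_\a=\sum_{i\in\a}n_i$, where $\{n_i\}$ is a sequence and $\a$ runs over the non-empty finite subsets of $\N$. An {\em IP$^*$-set} is a set meeting every IP-set. For measure preserving systems, Furstenberg \cite{F} proved that mild mixing implies mild mixing of all orders. Polynomial versions are due to Bergelson \cite{B87}, to Bergelson and McCutcheon \cite{BM00} for commuting transformations, and to McCutcheon and Quas \cite{MQ} for generalized polynomials.

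To describe the topological results, let a group $\Gamma$ act on a compact space $X$, and let $\G$ be a filter on $\Z^r$. We call maps $g_0,\ldots,g_k:\Z^r\to\Gamma$ {\em jointly $\G$-mixing} if
\begin{equation}\label{hit}
\{n\in\Z^r: g_0(n)^{-1}U_0\cap\ldots\cap g_k(n)^{-1}U_k\neq\emptyset\}\in\G
\end{equation}
for all non-empty open sets $U_0,\ldots,U_k$. A single map $h$ is {\em $\G$-mixing} if the pair $e,h$ is jointly $\G$-mixing, where $e$ is the unit of $\Gamma$. An element $T\in\Gamma$ is {\em $\G$-mixing} if the map $n\mapsto T^n$ on $\Z$ is. A minimal system $(X,T)$ is topologically mildly mixing exactly when $T$ is IP$^*$-mixing \cite{GW06,HY04}.

A {\em $\Gamma$-polynomial} is a map
\begin{equation}\label{poly}
g(n)=T_1^{q_1(n)}\cdots T_d^{q_d(n)},\qquad T_1,\ldots,T_d\in\Gamma,
\end{equation}
whose exponents are integer-valued polynomials. For an IP-set $A\subseteq\Z$, let $\G_A^*$ be the filter of sets meeting every IP-subset of $A$ (see Section \ref{sec-fam}). Our starting point is the following result.

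\medskip
\noindent{\bf Theorem} {\em (Cao--Shao)} \cite[Theorem 3.2]{CS}
{\em Let $\Gamma$ be abelian, and suppose that every $T\in\Gamma\setminus\{e\}$ is minimal and $\G_A^*$-mixing. If $g_0,\ldots,g_k$ are $\Gamma$-polynomials on $\Z$ and no $g_ig_j^{-1}$ with $i\neq j$ is constant, then $g_0,\ldots,g_k$ are jointly $\G_A^*$-mixing.}
\medskip

Cao and Zhao \cite{CZ} later treated non-degenerate tuples of generalized polynomials for one mildly mixing minimal homeomorphism. For weak mixing, the corresponding results are due to Glasner \cite{G94}, to Huang, Shao and Ye \cite{HSY} for nilpotent groups, and to Zhang and Zhao \cite{ZZ} for generalized polynomials.

All these theorems require every non-trivial element of the group to be minimal and to have a mixing property. On the other hand, the only obvious necessary condition for joint mixing is that the quotients $g_ig_j^{-1}$ be mixing. For linear iterates in minimal abelian actions this condition is sufficient \cite[Theorem 4.1]{CS}. For polynomials there is a real obstacle: PET-induction replaces the $g_i$ by new sequences, built from their differences, about which the condition says nothing. The same obstacle appears for joint transitivity, where the sets in \eqref{hit} are only required to be non-empty. That property has been characterized for linear iterates by Donoso, Koutsogiannis and Sun \cite{DKS} (see also \cite{G26}), and for iterates $T_i^{q_i(n)}$ of transitive maps with $q_i$ of distinct degrees by \'Alvarez \cite{Al}. For criteria of this kind in ergodic theory, see \cite{KKS}.

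We show that the necessary condition for joint mixing is always sufficient in minimal abelian actions.

\subsection{Main results}\
\medskip

The {\em generalized polynomials} on $\Z^r$ are the functions obtained from real constants and the coordinates by sums, products and the integer part $[\,\cdot\,]$. A {\em generalized $\Gamma$-polynomial} is a map \eqref{poly} whose exponents are integer-valued generalized polynomials.

\begin{thm}\label{thm-main}
Let $(X,\Gamma)$ be a minimal system with $\Gamma$ abelian, and let $g_0,\ldots,g_k:\Z^r\to\Gamma$ be generalized $\Gamma$-polynomials. Let $\G$ be one of the following filters:
\begin{enumerate}
\item any intersection of idempotent ultrafilters; this includes a single idempotent, the filter of IP$^*$-sets and, for $r=1$, every $\G_A^*$;
\item the filter of thickly syndetic sets.
\end{enumerate}
Then $g_0,\ldots,g_k$ are jointly $\G$-mixing if and only if $g_ig_j^{-1}$ is $\G$-mixing for all $i\neq j$.
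\end{thm}

No element of $\Gamma$ is assumed to be minimal, or even transitive, and there is no restriction on the degrees or the leading coefficients. The minimality of the whole action cannot be dropped; see Section \ref{sec-further}.

\begin{cor}\label{cor-dense}
In Theorem \ref{thm-main}, let $X$ be metrizable and $g_0=e$, and suppose that all $g_ig_j^{-1}$, $i\ne j$, are $\G$-mixing. If $E$ meets every member of $\G$, then
$\{(g_1(n)x,\ldots,g_k(n)x):n\in E\}$
is dense in $X^k$ for all $x$ in a dense $G_\delta$ subset of $X$.
\end{cor}

For one transformation we obtain the exact topological counterpart of the theorem of McCutcheon and Quas.

\begin{cor}\label{cor-mild}
Let $(X,T)$ be a topologically mildly mixing minimal system with more than one point, and let $q_0,\ldots,q_k$ be integer-valued generalized polynomials on $\Z^r$. Then $T^{q_0(n)},\ldots,T^{q_k(n)}$ are jointly IP$^*$-mixing if and only if no $q_i-q_j$ with $i\neq j$ is constant on an IP-set.
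\end{cor}

This removes the condition on leading coefficients in \cite{CZ}. For example, write $\langle x\rangle$ for the integer nearest to $x$. The pair $n\langle 2\pi n\rangle+n$, $\langle 2\pi n^2\rangle+2n$ is degenerate in the sense of that paper, but Corollary \ref{cor-mild} applies to it, together with $q_0=0$.

If we keep a mixing assumption on all elements, we can allow nilpotent groups.

\begin{thm}\label{thm-nil}
Let $(X,\Gamma)$ be a minimal system with $\Gamma$ nilpotent. Let $\G$ be an intersection of idempotent ultrafilters on $\Z$, or the filter of sets of lower Banach density one. Suppose that every $T\in\Gamma\setminus\{e\}$ is $\G$-mixing. If $g_0,\ldots,g_k$ are $\Gamma$-polynomials on $\Z$ and no $g_ig_j^{-1}$ with $i\neq j$ is constant, then $g_0,\ldots,g_k$ are jointly $\G$-mixing.
\end{thm}

This contains the Cao--Shao theorem. It also answers both questions in \cite[Section 7]{CS}.

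\begin{cor}\label{cor-density}
Let $\Gamma$ be nilpotent, and suppose that every $T\in\Gamma\setminus\{e\}$ is minimal and weakly mixing. For $g_0,\ldots,g_k$ as in Theorem \ref{thm-nil}, the sets in \eqref{hit} have lower Banach density one. In particular, they are thickly syndetic.
\end{cor}

The proof of Theorem \ref{thm-main} descends through closed normal subgroups of the automorphism group of the universal minimal system. Each step is a topological analogue of a primitive extension of Furstenberg and Katznelson \cite{FK85} (see also \cite{BM00}): some polynomials are relatively rigid, and all others are relatively mixing. If no $g_ig_j^{-1}$ is rigid, a relative PET-induction lifts joint mixing through the step. If some $g_ig_j^{-1}$ is rigid, then we use the fact that it is mixing on $X$, in the spirit of Rudolph's lifting theorem \cite{Ru}. The covering argument inside the PET-induction comes from \cite{BL96,KO,HSY,CS}. The idea of carrying along auxiliary polynomials that recur in the base appears in work of Qiu \cite{Q}.

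\subsection{The organization of the paper}\
\medskip

Section \ref{sec-pre} collects the background. Section \ref{sec-state} states a general form of the main theorem and derives Theorem \ref{thm-main} and its corollaries from it. Section \ref{sec-PET} sets up the PET-induction, Section \ref{sec-rel} proves the relative mixing theorem, and Section \ref{sec-proof} proves the general form. Nilpotent groups are treated in Section \ref{sec-nil}, and Section \ref{sec-further} lists what remains open.

\section{Preliminaries}\label{sec-pre}

\subsection{Topological transformation groups}\
\medskip

A {\em topological dynamical system} (t.d.s.) is an action of a discrete group $\Gamma$ by homeomorphisms of a compact Hausdorff space. Products carry the diagonal action. A point is {\em minimal} if its orbit closure is a minimal set. In a minimal t.d.s., finitely many translates of any non-empty open set cover the space.

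\begin{lem}\label{lem-minpt}
If $w$ is a minimal point of $Y$ and $\omega\in Z$, then the orbit closure of $(w,\omega)$ in $Y\times Z$ contains a minimal point of the form $(w,\omega')$.
\end{lem}

\begin{proof}
Any minimal subset of this orbit closure projects onto the orbit closure of $w$.
\end{proof}

\subsection{Furstenberg families and idempotent ultrafilters}\label{sec-fam}\
\medskip

We refer to \cite{HS} for this subsection. Let $p$ be an ultrafilter on $\Z^r$. A property holds {\em for $p$-most $n$} if it holds on a member of $p$. The ultrafilter is {\em idempotent} if
$$E\in p\iff\{m:E-m\in p\}\in p .$$
So a property holds for $p$-most $n$ if, for $p$-most $m$, it holds at $m+n$ for $p$-most $n$. Given $E\in p$, one can choose $m_1,m_2,\ldots$ successively so that all their finite sums lie in $E$, with the permitted choices at each step forming a member of $p$. The only principal idempotent is $0$.

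Let $\F$ be the family of non-empty finite subsets of $\N$. An {\em IP-ring} is the family of finite unions of a sequence $\a_1,\a_2,\ldots\in\F$ with $\max\a_i<\min\a_{i+1}$. For $A=\{n_\a\}_{\a\in\F}$, the filter $\G_A^*$ consists of the sets that meet $\{n_\a:\a\in\F^{(1)}\}$ for every IP-ring $\F^{(1)}$. A set $E$ is {\em thickly syndetic} if every finite intersection of translates of $E$ is syndetic.

\begin{lem}\label{lem-filters}
The filter of IP$^*$-sets is the intersection of the non-principal idempotents, and each $\G_A^*$ is an intersection of idempotents. A set $E$ is thickly syndetic if and only if $E-t\in p$ for all $t\in\Z^r$ and all minimal idempotents $p$.
\end{lem}

\begin{proof}
A set contains an IP-set exactly when it belongs to a non-principal idempotent. Next, consider the ultrafilters on $\F$ that contain $\{\a:\min\a>j\}$ for every $j$ and are idempotent for the operation of union. Every IP-ring belongs to one of them, and each of their members contains an IP-ring. Their images under $\a\mapsto n_\a$ are therefore idempotents with intersection $\G_A^*$. Finally, members of minimal idempotents are piecewise syndetic, while the complement of a thickly syndetic set is not. Conversely, a set belonging to all minimal idempotents is syndetic.
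\end{proof}

We use one convention for limits. Let $\tau$ range over a directed set, and for each $\tau$ let points $\omega_{\tau,n}$ of a compact space be given for $p$-most $n$. An {\em iterated limit} of these points is a cluster point $\omega$ of the net $(p\text{-}\lim_n\omega_{\tau,n})_\tau$. Thus for each open $V\ni\omega$ there are arbitrarily large $\tau$ such that $\omega_{\tau,n}\in V$ for $p$-most $n$.

\subsection{The universal minimal system}\label{sec-M}\
\medskip

Let $\Gamma$ be abelian. By a theorem of Ellis (see \cite{Au}), there is a minimal t.d.s.\ $M$ such that every minimal t.d.s.\ is a factor of $M$ and every endomorphism of $M$ is an automorphism. Let $G$ be the group of automorphisms of $M$, with unit $1$. The elements of $\Gamma$ act as central elements of $G$.

\begin{lem}\label{lem-M}
\begin{enumerate}
\item If $(x,y)\in M^2$ is minimal, then $y=\a x$ for some $\a\in G$.
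\item Minimal points are dense in $M^s$ for each $s\in\N$.
\item If $\a\in G$ and $O\subseteq M$ is non-empty and open, then $\a^jO\cap O\ne\emptyset$ for some $j\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\subseteq M^2$ be minimal. A factor map $M\to Y$ followed by either projection is an automorphism. So both projections are isomorphisms, which gives (1). For (2), use the points $(\gamma_1x,\ldots,\gamma_sx)$ with $\gamma_i\in\Gamma$. For (3), the map $\a$ has a recurrent point, whose $\Gamma$-translates are recurrent and dense.
\end{proof}

For a subgroup $Q\le G$, let $R_Q$ be the closure of $\{(x,\b x):x\in M,\ \b\in Q\}$, and put
$$\overline Q=\{\a\in G:\a O\cap QO\neq\emptyset\text{ for every non-empty open }O\subseteq M\}.$$
We call $Q$ {\em closed} if $\overline Q=Q$. This is closure in the classical $\tau$-topology \cite{Au}, but we need only the following facts.

\begin{lem}\label{lem-closed}
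The set $\overline Q$ is a closed subgroup containing $Q$, and it is normal if $Q$ is. The subgroup $\{1\}$ is closed, and so is any intersection of closed subgroups. If $Q$ is closed and $(x,y)\in R_Q$ is a minimal point, then $y\in Qx$.
\end{lem}

\begin{proof}
Let $\a\in\overline Q$, and let $W$ be open and $Q$-invariant. Then $\a W\subseteq\overline W$. The same inclusion for $M\setminus\overline W$ gives $\a^{-1}W\subseteq\overline W$. Conversely, if $\a$ preserves the closures of all $Q$-invariant open sets, then $\a O\subseteq\overline{QO}$ for every open $O$. Hence $\overline Q$ is the group of all elements preserving these closures, and this implies the first sentence. The second is immediate from the definition. For the third, write $y=\a x$. The closed invariant set $R_Q$ contains the whole graph of $\a$. So it meets every $O\times\a O$, and $\a\in\overline Q$.
\end{proof}

\section{Statement of the general result}\label{sec-state}

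In Sections \ref{sec-state}, \ref{sec-rel} and \ref{sec-proof}, the group $\Gamma$ is abelian and $p$ is an idempotent ultrafilter on $\Z^r$.

\subsection{Admissible groups}\
\medskip

For a map $g:\Z^r\to\Gamma$ and $m\in\Z^r$, put
$$(\s_mg)(n)=g(m)^{-1}g(m+n).$$
Then $\s_{m'}\s_m=\s_{m+m'}$, and $\s_m$ respects pointwise products. Let $\PP_0$ be the group of maps equal to $e$ for $p$-most $n$. If $g\in\PP_0$, then $\s_mg\in\PP_0$ for $p$-most $m$.

\begin{de}
A group $\PP$ of maps $\Z^r\to\Gamma$ is {\em admissible} if it has subgroups $\PP_0\subseteq\PP_1\subseteq\ldots\subseteq\PP_D=\PP$, $D\geq1$, such that:
\begin{enumerate}
\item $\PP/\PP_0$ is finitely generated;
\item if $j\geq1$ and $g\in\PP_j$, then $g^{-1}\s_mg\in\PP_{j-1}$ for $p$-most $m$.
\end{enumerate}
The {\em degree} of $g\in\PP$ is the least $j$ with $g\in\PP_j$.
\end{de}

\begin{thm}\label{thm-general}
Let $(X,\Gamma)$ be minimal, let $\PP$ be admissible, and let $g_0,\ldots,g_k\in\PP$. If $g_ig_j^{-1}$ is $p$-mixing for all $i\ne j$, then $g_0,\ldots,g_k$ are jointly $p$-mixing.
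\end{thm}

\subsection{Two lemmas}\
\medskip

The first lemma is in the spirit of \cite{BHM,BM10}. We prove the form that we need.

\begin{lem}\label{lem-GP}
Given generalized $\Gamma$-polynomials $g_0,\ldots,g_k$, there are $c_i\in\Gamma$ and an admissible group containing all the maps $c_i^{-1}g_i$.
\end{lem}

\begin{proof}
Call a list $v_1,\ldots,v_s:\Z^r\to\Z$ {\em triangular} if for $p$-most $m$ there are integers $a_{ij}(m)$ such that
\begin{equation}\label{tri}
v_j(m+n)=v_j(m)+v_j(n)+\sum_{i<j}a_{ij}(m)v_i(n),\qquad 1\le j\le s,
\end{equation}
for $p$-most $n$. The coordinates form a triangular list, and triangular lists can be concatenated. A triangular list stays triangular if we append all products $v_iv_j$ in order of increasing $i+j$.

For every real $\theta$ we have $p\text{-}\lim\theta v_j=0$ in $\R/\Z$. Indeed, suppose this holds for $i<j$, and call the limit $t$. Multiplying \eqref{tri} by $\theta$ and taking limits in $n$ and then in $m$ gives $t=2t$. It follows that $\langle\theta v_1\rangle,\ldots,\langle\theta v_s\rangle$ is triangular with the same coefficients: for $p$-most $m$ and then $p$-most $n$, the two sides of the required identity are integers differing by less than $1$.

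Consider the functions that agree on a member of $p$ with $\theta_0+\sum_j\theta_jv_j$, for some triangular list and some real $\theta_j$. They form a ring. Moreover,
$$\Big[\theta_0+\sum_j\theta_jv_j\Big]-\sum_j\langle\theta_jv_j\rangle$$
is bounded and integer-valued, hence constant on a member of $p$. So this ring contains all generalized polynomials. In particular, an integer-valued generalized polynomial $q=[q]$ agrees, on a member of $p$, with an integer plus a sum of members of a triangular list. Take one list serving for all exponents in the $g_i$. Let $\PP_j$ be generated by $\PP_0$ and the maps $T^{v_i(n)}$ with $i\le j$, where $T$ runs over the finitely many elements of $\Gamma$ involved.
\end{proof}

\begin{lem}\label{lem-generic}
Let $\PP$ be admissible, and let $H$ be a subgroup with $\PP_0\subseteq H\subseteq\PP$. If $f,g\in\PP$ and $f\notin gH$, then $\s_mf\notin gH$ for $p$-most $m$.
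\end{lem}

\begin{proof}
Suppose that $E=\{m:\s_mf\in gH\}\in p$. Put $f_0=f$. Choose $m_1,\ldots,m_D$ successively, with all finite sums in $E$, so that $f_j=f_{j-1}^{-1}\s_{m_j}f_{j-1}\in\PP_{D-j}$. Expanding, with $m_I=\sum_{i\in I}m_i$,
$$f_D^{(-1)^D}=f\prod_{\emptyset\neq I\subseteq\{1,\ldots,D\}}(\s_{m_I}f)^{(-1)^{|I|}}\in fg^{-1}H .$$
Since $f_D\in H$, this contradicts $f\notin gH$.
\end{proof}

\subsection{Corollaries}\
\medskip

We deduce the abelian results of the introduction from Theorem \ref{thm-general}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
For necessity, take all but two of the open sets equal to $X$. Multiplying the $g_i$ by constants affects neither condition. So sufficiency for a single idempotent follows from Lemma \ref{lem-GP} and Theorem \ref{thm-general}, and it passes to intersections. For thickly syndetic sets, apply this to the maps $g_i(\cdot+t)$ and to all minimal idempotents, and use Lemma \ref{lem-filters}.
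\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dense}]
For non-empty open $V_1,\ldots,V_k$, the open set $\bigcup_{n\in E}\bigcap_{i=1}^kg_i(n)^{-1}V_i$ is dense. Let the $V_i$ range over a countable base and apply Baire's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mild}]
If $q_i-q_j=c$ on an IP-set, choose $U_i,U_j$ with $T^{-c}U_i\cap U_j=\emptyset$. This proves necessity.

For sufficiency, fix a non-principal idempotent $p$, and let $\Gamma$ be the infinite cyclic group on $T$. No $q_i-q_j$ is constant on a member of $p$. By Lemma \ref{lem-GP} and Theorem \ref{thm-general}, it suffices to show that in an admissible group every $h=T^q\notin\PP_0$ is $p$-mixing. We use induction on the degree of $h$.

If $\s_mh\in h\PP_0$ for $p$-most $m$, then $q(m+n)=q(m)+q(n)$ for $p$-most $m$ and then $p$-most $n$. Hence the image of $p$ under $q$ is an idempotent on $\Z$. It is non-principal because $h\notin\PP_0$, so mild mixing of $T$ gives the claim.

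Otherwise, let $U,V$ be non-empty and open, and suppose that $E=\{n:U\cap h(n)^{-1}V=\emptyset\}\in p$. Write $X=\bigcup_{j=1}^\ell\gamma_j^{-1}U$. By Lemma \ref{lem-generic} we can choose $m_1,\ldots,m_\ell$ successively so that $E-m_j\in p$, the maps $h,\s_{m_1}h,\ldots,\s_{m_\ell}h$ are distinct modulo $\PP_0$, and their quotients have smaller degree than $h$. By induction and Theorem \ref{thm-general}, the $\s_{m_j}h$ are jointly $p$-mixing. So there are $n\in\bigcap_j(E-m_j)$ and $x\in X$ with $h(m_j+n)\gamma_jx\in V$ for all $j$. Some $\gamma_jx$ lies in $U$, a contradiction.
\end{proof}

\section{The PET-induction}\label{sec-PET}

\subsection{Systems and their weights}\
\medskip

We recall the induction scheme of \cite{B87,BL96} in a form that also covers Section \ref{sec-nil}. Let $\PP$ be any group with a chain of normal subgroups $\PP_0\subseteq\ldots\subseteq\PP_D=\PP$, and define degrees as before. Write $f\sim g$ if $f$ and $g$ have the same degree $j\geq1$ and $fg^{-1}\in\PP_{j-1}$. In an admissible group, every $g\notin\PP_0$ satisfies $\s_mg\sim g$ for $p$-most $m$.

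A {\em system} is a non-empty finite set $\cS\subseteq\PP$. Its {\em degree} is the largest degree of $fg^{-1}$ with $f,g\in\cS$. Let $w_j(\cS)$ be the number of equivalence classes of degree $j$ that meet $\cS$. The {\em weight} of $\cS$ is the lexicographically least of the vectors
$$\big(w_D(\cS f^{-1}),\ldots,w_1(\cS f^{-1})\big),\qquad f\in\cS.$$
Weights are well ordered, and a system of smaller degree has smaller weight. We call $\cS$ {\em normalized} if $e\in\cS$ and the least vector is attained at $f=e$. Every system has a normalized right translate, of the same weight.

\begin{lem}\label{lem-PET}
Let $\cS$ be normalized. If every element of a system $\cS'$ is equivalent to an element of $\cS$, then $\cS'$ has smaller weight than $\cS$.
\end{lem}

\begin{proof}
Take $f\in\cS'$ of least degree $j\geq1$. Right multiplication by $f^{-1}$ preserves each class of degree greater than $j$. It permutes the cosets of $\PP_{j-1}$ in $\PP_j$, and sends the class of $f$ to the trivial coset. Hence $w_i(\cS'f^{-1})\le w_i(\cS)$ for $i>j$, and $w_j(\cS'f^{-1})<w_j(\cS)$.
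\end{proof}

\subsection{Polynomial recurrence}\
\medskip

Let $\Gamma$ be abelian and $\PP$ admissible. For an open set $O$ and a system $\RR$, write
$$O[\RR,n]=\bigcap_{g\in\RR}g(n)^{-1}O.$$
For $p$-most $m$ we have $\s_m\RR\subseteq\PP$. We will often use the implication
\begin{equation}\label{compose}
O'\subseteq O[\RR,m]\ \Longrightarrow\ O'[\s_m\RR,n]\subseteq O[\RR,m+n].
\end{equation}
The next lemma is the polynomial van der Waerden theorem of Bergelson and Leibman \cite{BL96}, with their proof adapted to admissible groups.

\begin{lem}\label{lem-rec}
In a minimal t.d.s., for every non-empty open set $O$ and every system $\RR$, we have $O[\RR,n]\neq\emptyset$ for $p$-most $n$.
\end{lem}

\begin{proof}
We use induction on the weight, and may assume that $\RR$ is normalized. The claim is clear if $\RR'=\RR\setminus\PP_0$ is empty. Otherwise, suppose it fails. Then $p$ contains the set $E$ of all $s$ such that $O\cap O[\RR',s]=\emptyset$ and $\s_sg\sim g$ for all $g\in\RR'$. Cover the space by finitely many translates of $O$.

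We construct $m_1,m_2,\ldots$ with all finite sums in $E$, and non-empty open sets $O_0,O_1,\ldots$, each inside one of these translates, such that
$$O_j\subseteq O_i[\RR',m_{i+1}+\cdots+m_j]\qquad (i<j).$$
Start with any of the translates as $O_0$. Given $O_j$, the system $\RR''=\RR'\cup\bigcup_{i<j}\s_{m_{i+1}+\cdots+m_j}\RR'$ has smaller weight than $\RR$. So we can choose $m_{j+1}$ with $O_j[\RR'',m_{j+1}]\ne\emptyset$, and take $O_{j+1}$ inside this set. The required inclusions follow from \eqref{compose}.

For some $i<j$, the sets $O_i$ and $O_j$ lie in the same translate $\gamma O$. With $s=m_{i+1}+\cdots+m_j\in E$ we get $\gamma^{-1}O_j\subseteq O\cap O[\RR',s]$, a contradiction.
\end{proof}

\section{Relative mixing}\label{sec-rel}

Fix an admissible group $\PP$ and a closed normal subgroup $B\neq\{1\}$ of $G$. All open sets in this section are subsets of $M$. One may think of the $B$-invariant open sets as those coming from a factor of $M$.

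\subsection{The rigid polynomials}\label{sec-CH}\
\medskip

Let $\Phi$ be the set of maps $\phi:\PP\to B$ such that, for every non-empty open set $O$ and every system $\RR$,
\begin{equation}\label{Phi}
B\,O[\RR,n]\cap\bigcap_{g\in\RR}g(n)^{-1}\phi(g)O\neq\emptyset\qquad\text{for $p$-most }n.
\end{equation}
The constant map $1$ lies in $\Phi$ by Lemma \ref{lem-rec}. If $\phi\in\Phi$, $b\in B$, $\a\in G$ and $t\in\PP$, then
\begin{equation}\label{sym}
b\phi,\qquad \a\phi\a^{-1},\qquad g\mapsto\phi(gt)\qquad\text{all lie in }\Phi.
\end{equation}
To see this, apply $b$, $\a$ and $t(n)$ respectively to the set in \eqref{Phi}, formed with $\a^{-1}O$ in the second case and with $\RR t$ in the third. Elements of $\Phi$ are produced by the following lemma.

\begin{lem}\label{lem-extract}
Let $w=(z,y)$ be a minimal point of a t.d.s.\ $M\times Y$. Let $\tau=(O\times U,\RR)$, where $O\times U$ runs over a base of open neighbourhoods of $w$ and $\RR$ over all systems, directed by shrinking $O\times U$ and enlarging $\RR$. Suppose that points $x_{\tau,n}\in B\,O[\RR,n]$ are given for $p$-most $n$, and let $\omega\in M^\PP$ be an iterated limit of $(g(n)x_{\tau,n})_{g\in\PP}$. Then the orbit closure of $(w,\omega)$ contains $\big(w,(\phi(g)z)_{g\in\PP}\big)$ for some $\phi\in\Phi$.
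\end{lem}

\begin{proof}
Let $\Lambda$ be the set of $(z',\omega')\in M\times M^\PP$ with the following property: for every system $\RR$ and all open sets $O\ni z'$ and $V_g\ni\omega'(g)$,
$$B\,O[\RR,n]\cap\bigcap_{g\in\RR}g(n)^{-1}V_g\neq\emptyset\qquad\text{for $p$-most }n.$$
This set is closed, it is invariant because $\Gamma$ is abelian, and it contains $(z,\omega)$. By Lemmas \ref{lem-minpt} and \ref{lem-M}, the orbit closure of $(w,\omega)$ contains a point $(w,(\phi(g)z)_g)$ with $\phi:\PP\to G$. By minimality of $M$, the set $\Lambda$ contains $(z',(\phi(g)z')_g)$ for every $z'\in M$. This gives \eqref{Phi}. Taking $\RR=\{g\}$ shows that $\phi(g)\in\overline B=B$.
\end{proof}

For a closed normal subgroup $C$ of $G$ with $C\subseteq B$, put
$$H(C)=\{h\in\PP:\phi(h)\in C\phi(e)\text{ for all }\phi\in\Phi\}.$$
By \eqref{sym}, we have $\phi(hg)\in C\phi(g)$ for all $h\in H(C)$, $g\in\PP$ and $\phi\in\Phi$. Hence $H(C)$ is a subgroup. It contains $\PP_0$: for $h\in\PP_0$, \eqref{Phi} gives $\phi(e)O\cap\phi(h)O\ne\emptyset$ for every $O$, so that $\phi(h)=\phi(e)$.

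Since $\PP/\PP_0$ is a finitely generated abelian group, we can make the following choice.
\begin{quote}
{\em Among the closed normal subgroups of $G$ properly contained in $B$, fix one, $C$, for which $H=H(C)$ is maximal under inclusion.}
\end{quote}

\subsection{Free systems}\
\medskip

\begin{de}
A system $\cS$ is {\em free} if, for all $C$-invariant open sets $U_g$ $(g\in\cS)$, every non-empty open set $O\subseteq\bigcap_{g\in\cS}BU_g$ and every system $\RR$,
\begin{equation}\label{free}
B\,O[\RR,n]\cap\bigcap_{g\in\cS}g(n)^{-1}U_g\neq\emptyset\qquad\text{for $p$-most }n.
\end{equation}
A map $\psi:\cS\to B$ is {\em realizable} if \eqref{free} holds for all non-empty open $O$ and all $\RR$, with $U_g=C\psi(g)O$.
\end{de}

The goal of this section is the following.

\begin{prop}\label{prop-rel}
Every system whose elements are distinct modulo $H$ is free.
\end{prop}

\begin{lem}\label{lem-free}
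\begin{enumerate}
\item A map $\psi:\cS\to B$ is realizable if and only if it agrees modulo $C$ with the restriction of some $\phi\in\Phi$.
\item A system $\cS$ is free if and only if every $\psi:\cS\to B$ is realizable. In particular, singletons are free, and translates of free systems are free.
\item Suppose that a system $\cS'$ has a free set of representatives modulo $H$. Then \eqref{free} holds for $\cS'$ whenever $U_g$ depends only on the coset $gH$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ``if'' part follows from \eqref{Phi}. Conversely, fix $z\in M$. For open $O\ni z$, each $\RR$ and $p$-most $n$, choose a point in the set \eqref{free} with $U_g=C\psi(g)O$. The iterated limit $\omega$ in Lemma \ref{lem-extract} satisfies $(\psi(g)z,\omega(g))\in R_C$ for $g\in\cS$. These conditions are closed and invariant, so some $\phi\in\Phi$ satisfies $(\psi(g)z,\phi(g)z)\in R_C$ for $g\in\cS$. Thus $\phi(g)\psi(g)^{-1}\in\overline C=C$.

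(2) If $O\subseteq\bigcap BU_g$, we can shrink $O$ and choose $\psi(g)\in B$ with $\psi(g)O\subseteq U_g$. This gives one implication, and the other is immediate. The last assertion follows from (1) and \eqref{sym}.

(3) Choose $O$ and $\psi$ in this way for the representatives, and take $\phi$ from (1). Since $\phi$ is constant modulo $C$ on cosets of $H$, we have $\phi(g)O\subseteq U_g$ for every $g\in\cS'$. Now apply \eqref{Phi} to $\RR\cup\cS'$.
\end{proof}

\subsection{A focusing lemma}\label{sec-focus}\
\medskip

Let $\cS=\{e,g_1,\ldots,g_k\}$. Fix data as in \eqref{free}: $C$-invariant open sets $U_0,\ldots,U_k$, with $U_0$ attached to $e$; a non-empty open set $O\subseteq\bigcap_iBU_i$; and a system $\RR$, which we enlarge to contain $\cS$. Let $E$ be the set of $n$ for which the intersection in \eqref{free} is empty.

We first find $\gamma_1,\ldots,\gamma_\ell\in\Gamma$, $b_1,\ldots,b_\ell\in B$ and a non-empty open set $O_0$ with
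\begin{equation}\label{cover}
BO_0\subseteq\bigcup_{j=1}^\ell\gamma_j^{-1}U_0,\qquad \gamma_jO_0\subseteq b_jO\quad(1\le j\le\ell).
\end{equation}
Cover $M$ by finitely many sets $\gamma^{-1}(U_0\cap BO)$. Among the elements $\gamma$ used, take a maximal collection $\gamma_1,\ldots,\gamma_\ell$ such that $W=\bigcap_j\gamma_j^{-1}BO$ is non-empty. The $B$-invariant open set $W$ misses $\gamma^{-1}BO$ for the remaining $\gamma$, so $W\subseteq\bigcup_j\gamma_j^{-1}U_0$. A small enough open subset $O_0$ of $W$ satisfies \eqref{cover}. Note that
\begin{equation}\label{compat}
O_0\subseteq B\gamma_j^{-1}U_i\qquad\text{for all }i,j.
\end{equation}

\begin{lem}\label{lem-focus}
Let $m_1,\ldots,m_\ell$ satisfy $\s_{m_j}\RR\subseteq\PP$, and let $O'\subseteq\bigcap_jO_0[\RR,m_j]$ be non-empty and open. Put $\RR'=\bigcup_j\s_{m_j}\RR$ and $V_{ij}=g_i(m_j)^{-1}\gamma_j^{-1}U_i$. Then $O'\subseteq BV_{ij}$ for all $i\geq1$ and all $j$. If
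\begin{equation}\label{focus}
B\,O'[\RR',n]\cap\bigcap_{i=1}^k\bigcap_{j=1}^\ell(\s_{m_j}g_i)(n)^{-1}V_{ij}\neq\emptyset,
\end{equation}
then $m_j+n\notin E$ for some $j$.
\end{lem}

\begin{proof}
The first assertion follows from $g_i(m_j)O'\subseteq O_0$ and \eqref{compat}. Let $x$ lie in the set \eqref{focus}. Since $e$ belongs to $\RR$ and $\RR'$, we have $x\in BO_0$. So $\gamma_jx\in U_0$ for some $j$. For this $j$ we have $g_i(m_j+n)\gamma_jx\in U_i$ for all $i\geq1$. Finally, $x\in B\,O_0[\RR,m_j+n]$ by \eqref{compose}, and hence $\gamma_jx\in B\,O[\RR,m_j+n]$ by \eqref{cover}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-rel}}\
\medskip

We use induction on the weight. A system of weight zero whose elements are distinct modulo $H$ is a singleton, hence free. Let $\cS$ be a system as in the proposition, of degree $\delta\geq1$, and assume the proposition for all smaller weights. In particular, it holds for all degrees less than $\delta$.

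\medskip
\noindent{\bf Step 1.} {\em For every $h\in\PP_\delta\setminus H$, the system $\{e,h\}$ is free.}
\medskip

\noindent{\em Case A: $\s_mh\in hH$ for $p$-most $m$.} Let $\Sigma$ be the set of $\a\in B$ such that the map $e\mapsto1$, $h\mapsto\a$ is realizable. By Lemma \ref{lem-free} and \eqref{sym},
$$\Sigma=C\,\{\phi(e)^{-1}\phi(h):\phi\in\Phi\}.$$
This set contains $C$ and is invariant under conjugation by $G$. It does not change if $h$ is replaced by another element of $hH$. By \eqref{sym} and Lemma \ref{lem-free}, it suffices to prove that $\Sigma=B$.

We first show that $\Sigma$ is a semigroup. Let $\a,\b\in\Sigma$, and let $O$ and $\RR$ be given. Since $\b\in\Sigma$, for $p$-most $m$ there are $b\in B$ and a non-empty open set
$$O'\subseteq b\,O[\RR,m]\cap CO\cap h(m)^{-1}C\b O.$$
For $p$-most $m$ we also have $\s_m\RR\subseteq\PP$ and $\s_mh\in hH$. Fix such an $m$. Since $\a\in\Sigma$, for $p$-most $n$ there is a point
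$$x\in B\,O'[\s_m\RR,n]\cap CO'\cap(\s_mh)(n)^{-1}C\a O'.$$
Then $x\in B\,O[\RR,m+n]\cap CO$ and $h(m+n)x\in C\a\,h(m)O'\subseteq C\a\b O$. As $p$ is idempotent, $\a\b\in\Sigma$.

Let $Q$ be the group generated by $\Sigma$. Then $\overline Q$ is a closed normal subgroup between $C$ and $B$, and $H(\overline Q)$ contains both $H$ and $h$. The maximality of $H$ forces $\overline Q=B$.

Now let $\a\in B$, and let $O$ be non-empty and open. Each $\b\in\Sigma$ maps $\Sigma O$ into itself. The open set $\Sigma O\setminus\overline{\b\Sigma O}$ is disjoint from all its images under positive powers of $\b$, so it is empty by Lemma \ref{lem-M}(3). Thus $\overline{\Sigma O}$ is $Q$-invariant and contains $QO$. Since $\a O$ meets $QO$, it meets $\Sigma O$. So there are $\b\in\Sigma$ and a non-empty open set $O'\subseteq O$ with $\b O'\subseteq\a O$. The realizability condition for $\b$ and $O'$ implies that for $\a$ and $O$. Hence $\a\in\Sigma$.

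\medskip
\noindent{\em Case B: $\s_mh\notin hH$ for $p$-most $m$.} Use the notation of Section \ref{sec-focus} with $k=1$ and $g_1=h$, and suppose that $E\in p$. By Lemmas \ref{lem-generic} and \ref{lem-rec}, we can choose $m_1,\ldots,m_\ell$ successively so that:
\begin{itemize}
\item $E-m_j\in p$, $\s_{m_j}\RR\subseteq\PP$ and $\s_{m_j}h\sim h$;
\item $h,\s_{m_1}h,\ldots,\s_{m_j}h$ are distinct modulo $H$;
\item $O_j=O_{j-1}[\RR,m_j]$ is non-empty.
\end{itemize}
The system $\{\s_{m_j}h:1\le j\le\ell\}$ has degree less than $\delta$, so it is free. Therefore \eqref{focus} holds with $O'=O_\ell$ for $p$-most $n$. Taking such an $n$ in $\bigcap_j(E-m_j)$ contradicts Lemma \ref{lem-focus}.

\medskip
\noindent{\bf Step 2.} {\em Let $h_1,\ldots,h_s\in\PP_\delta\setminus H$. Let $U_a,V_a$ be $C$-invariant open sets, and let $O\subseteq\bigcap_{a=1}^s(BU_a\cap BV_a)$ be non-empty and open. Then for every system $\RR$,}
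$$O[\RR,n]\cap\bigcap_{a=1}^sB\big(U_a\cap h_a(n)^{-1}V_a\big)\neq\emptyset\qquad\text{\em for $p$-most }n.$$

We use induction on $s$; the case $s=0$ is Lemma \ref{lem-rec}. Enlarge $\RR$ to contain $e,h_1,\ldots,h_s$. For $p$-most $m$ there are $b_1,\ldots,b_{s-1}\in B$ and a non-empty open set $O'\subseteq O[\RR,m]$ with
$$b_aO'\subseteq U_a\cap h_a(m)^{-1}V_a\qquad(a<s).$$
For $p$-most $m$ we also have $\s_m\RR\subseteq\PP$ and, by Lemma \ref{lem-generic}, $\s_mh_s\in\PP_\delta\setminus H$. Fix such an $m$. Since $e,h_s\in\RR$, we have $O'\subseteq BU_s\cap Bh_s(m)^{-1}V_s$. By Step 1, applied to $\s_mh_s$, for $p$-most $n$ there is a point
$$x\in O'[\s_m\RR,n]\cap B\big(U_s\cap h_s(m+n)^{-1}V_s\big).$$
Then $x\in O[\RR,m+n]$. For $a<s$, both $x$ and $(\s_mh_a)(n)x$ lie in $O'$, so $b_ax\in U_a\cap h_a(m+n)^{-1}V_a$. Idempotency of $p$ completes the step.

\medskip
\noindent{\bf Step 3.} {\em The system $\cS$ is free.}
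\medskip

We may assume that $\cS=\{e,g_1,\ldots,g_k\}$ is normalized. Then $g_i\in\PP_\delta\setminus H$. Use the notation of Section \ref{sec-focus}, and suppose that $E\in p$. Put $V_i^{(0)}=M$. We choose $m_1,\ldots,m_\ell$ successively so that:
\begin{enumerate}
\item[(a)] $E-m_j\in p$, $\s_{m_j}\RR\subseteq\PP$, and $\s_{m_j}g_i\sim g_i$ for all $i$;
\item[(b)] for $i\neq i'$, the element $\s_{m_j}g_i$ differs modulo $H$ from $g_{i'}$ and from $\s_{m_{j'}}g_{i'}$ for all $j'\le j$;
\item[(c)] with $V_i^{(j)}=V_i^{(j-1)}\cap V_{ij}$, the set $O_j=O_{j-1}[\RR,m_j]\cap\bigcap_{i=1}^kBV_i^{(j)}$ is non-empty.
\end{enumerate}
Each condition holds for $p$-most $m_j$. This is clear for (a). Condition (b) follows from Lemma \ref{lem-generic}: for $j'=j$ apply it to $g_ig_{i'}^{-1}$ and $e$, and for $j'<j$ use that $g_i$ and $\s_{m_{j'}}g_{i'}$ differ modulo $H$, as arranged at stage $j'$. Condition (c) is Step 2, applied to $O_{j-1}$, the maps $g_i$, and the pairs of open sets $V_i^{(j-1)}$, $\gamma_j^{-1}U_i$. Its hypothesis holds by \eqref{compat} and the preceding stage.

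Let $\cS'=\{\s_{m_j}g_i:1\le i\le k,\ 1\le j\le\ell\}$, and attach the set $V_i^{(\ell)}$ to $\s_{m_j}g_i$. By (b), this set depends only on the coset modulo $H$. By (a) and Lemma \ref{lem-PET}, a set of representatives of $\cS'$ modulo $H$ has smaller weight than $\cS$, so it is free. Lemma \ref{lem-free}(3) now gives \eqref{focus}, with $O'=O_\ell$, for $p$-most $n$. Taking $n\in\bigcap_j(E-m_j)$ contradicts Lemma \ref{lem-focus}. \qed

\section{Proof of Theorem \ref{thm-general}}\label{sec-proof}

Fix a factor map $\pi:M\to X$, and let $K=\{\a\in G:\pi\a=\pi\}$.

\subsection{Lifting through a rigid step}\
\medskip

\begin{lem}\label{lem-lift}
If $h$ is $p$-mixing on $X$, then for all non-empty open $U,V\subseteq M$ we have $U\cap h(n)^{-1}KV\neq\emptyset$ for $p$-most $n$.
\end{lem}

\begin{proof}
Let $L_h$ be the set of $(v,v')\in M^2$ such that $W\cap h(n)^{-1}W'\neq\emptyset$ for $p$-most $n$, whenever $W\ni v$ and $W'\ni v'$ are open. It is closed and invariant. Choose a minimal point $(y,y')\in U\times V$. For each neighbourhood of $(\pi y,\pi y')$ and $p$-most $n$, there is $x\in M$ such that $(x,h(n)x)$ projects into that neighbourhood. An iterated limit of these pairs is a point $(v,v')\in L_h$ with $\pi v=\pi y$ and $\pi v'=\pi y'$. By Lemma \ref{lem-minpt}, we may assume that $(y,y',v,v')$ is minimal. Then $v=\a y$ and $v'=\a'y'$ with $\a,\a'\in G$. Two factor maps from $M$ that agree at one point are equal, so $\a,\a'\in K$. Hence $\a U\cap h(n)^{-1}\a'V\neq\emptyset$ for $p$-most $n$. Now apply $\a^{-1}$.
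\end{proof}

\begin{prop}\label{prop-rigid}
Let $B,C,H$ be as in Section \ref{sec-CH}, and suppose that some $h\in H$ is $p$-mixing on $X$. Let $L\subseteq M\times M^s$ be closed, $\Gamma$-invariant, and invariant under $C\times K^s$. Let $B$ act on the first coordinate. If $BL$ is dense, then $L=M\times M^s$.
\end{prop}

\begin{proof}
Consider the doubled set
$$L'=\{(x,y,y')\in M\times M^s\times M^s:(x,y)\in L,\ (x,y')\in L\}.$$
It is closed, $\Gamma$-invariant, and invariant under $C\times K^{2s}$. We claim that $BL'$ is dense.

Let $w=(z,y,y')$ be a minimal point. Let $O\times U\times U'$ be an open box around $w$, and let $\RR$ be a system. By Lemmas \ref{lem-rec} and \ref{lem-lift}, for $p$-most $n$ the open set
$$O[\RR,n]\times\big(U\cap h(n)^{-1}K^sU'\big)$$
is non-empty, so it meets $BL$. Hence there is $x\in B\,O[\RR,n]$ such that $L$ meets $\{x\}\times(U\cap h(n)^{-1}K^sU')$. By the invariance of $L$, it then meets both $\{x\}\times U$ and $\{h(n)x\}\times U'$.

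Apply Lemma \ref{lem-extract} to these points $x$. The iterated limit $\omega$ satisfies $(\omega(e),y)\in L$ and $(\omega(h),y')\in L$. These conditions are closed and invariant, so there is $\phi\in\Phi$ with
$$(\phi(e)z,y)\in L,\qquad(\phi(h)z,y')\in L.$$
Since $h\in H$, we have $\phi(h)\in C\phi(e)$. So $(\phi(e)z,y,y')\in L'$, and $w\in BL'$. Minimal points are dense, which proves the claim.

By iteration, for each $t$ the set
$$L_t=\{(x,y_1,\ldots,y_{2^t}):(x,y_j)\in L\text{ for all }j\}$$
has $BL_t$ dense. Suppose that $L$ misses a non-empty open set $V\times U\subseteq M\times M^s$. Choose $t$ and $\gamma_1,\ldots,\gamma_{2^t}\in\Gamma$ with $M=\bigcup_j\gamma_jV$. Then $L_t$ misses $M\times\prod_j\gamma_jU$, and so does $BL_t$. This is a contradiction.
\end{proof}

\subsection{The descent}\
\medskip

We may assume that $k\geq1$. For closed normal subgroups $B_0,\ldots,B_k$ of $G$, let $L(B_0,\ldots,B_k)$ be the set of $w\in M^{k+1}$ such that, for all open sets $U_i\ni w_i$,
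\begin{equation}\label{LB}
\bigcap_{i=0}^kg_i(n)^{-1}KB_iU_i\neq\emptyset\qquad\text{for $p$-most }n.
\end{equation}
This set is closed, $\Gamma$-invariant, and invariant under the group $KB_0\times\cdots\times KB_k$. It equals $M^{k+1}$ exactly when \eqref{LB} holds for all non-empty open sets $U_i$. It contains $L_*=L(\{1\},\ldots,\{1\})$.

\begin{lem}\label{lem-L}
If $w\in L(B_0,\ldots,B_k)$, then there is $w'\in L_*$ with $(w_i,w_i')\in R_{B_i}$ for all $i$. If $w$ is minimal, we can take $w_i'\in B_iw_i$.
\end{lem}

\begin{proof}
For each open box $\prod U_i$ around $w$ and $p$-most $n$, \eqref{LB} provides $x\in M$ and a point of $\prod_iB_iU_i$ whose $i$-th coordinate lies in $Kg_i(n)x$ for every $i$. Let $w'$ be an iterated limit of these points. Then $w'\in L_*$ and $(w_i,w'_i)\in R_{B_i}$. The second assertion follows from Lemmas \ref{lem-minpt} and \ref{lem-closed}.
\end{proof}

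Call a closed normal subgroup $B$ {\em good} if $L(B,\ldots,B)=M^{k+1}$. The group $G$ is good, since $GU=M$ for every non-empty open $U$. If $\{1\}$ is good, then the theorem follows by applying \eqref{LB} to preimages of open subsets of $X$, which are $K$-invariant.

\medskip
\noindent{\bf Step 1.} {\em There is a minimal good subgroup.}
\medskip

Let $\{B_\xi\}$ be a chain of good subgroups with intersection $B$, and let $w\in M^{k+1}$ be minimal. By Lemma \ref{lem-L} and compactness, there is $w'\in L_*$ with $(w_i,w_i')\in R_{B_\xi}$ for all $i$ and $\xi$. By Lemma \ref{lem-minpt}, we may assume that $(w,w')$ is minimal. An automorphism of $M$ is determined by its value at one point, so Lemma \ref{lem-closed} gives $w_i'\in Bw_i$. Hence $w\in L(B,\ldots,B)$. Minimal points are dense, so $B$ is good, and Zorn's lemma applies.

\medskip
\noindent{\bf Step 2.} {\em A minimal good subgroup $B$ is trivial.}
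\medskip

Suppose that $B\neq\{1\}$, and choose $C\subsetneq B$ and $H$ as in Section \ref{sec-CH}. We show that $C$ is good, which is a contradiction.

\medskip
\noindent{\em Case 1: $g_0,\ldots,g_k$ are distinct modulo $H$.} Let $U_0,\ldots,U_k$ be non-empty and open. For $p$-most $m$, the set $O=\bigcap_ig_i(m)^{-1}KBU_i$ is non-empty and, by Lemma \ref{lem-generic}, the maps $\s_mg_i\in\PP$ are distinct modulo $H$. Fix such an $m$. The sets $V_i=g_i(m)^{-1}KCU_i$ are $C$-invariant, and $O\subseteq BV_i$. By Proposition \ref{prop-rel}, for $p$-most $n$,
$$\bigcap_ig_i(m+n)^{-1}KCU_i=\bigcap_i(\s_mg_i)(n)^{-1}V_i\neq\emptyset.$$
Since $p$ is idempotent, $C$ is good.

\medskip
\noindent{\em Case 2: $g_ig_j^{-1}\in H$ for some $i\neq j$.} By hypothesis, this element of $H$ is $p$-mixing on $X$, so Proposition \ref{prop-rigid} is available. We replace $B$ by $C$ in one coordinate at a time. Suppose that $L(B_0,\ldots,B_k)=M^{k+1}$, where each $B_i$ is $B$ or $C$, and not all are $C$. After relabelling, $B_0=B$. Put $L=L(C,B_1,\ldots,B_k)$.

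For a minimal point $w$, Lemma \ref{lem-L} gives $w'\in L_*\subseteq L$ with $w_i'\in B_iw_i$. By the invariance of $L$, we get $(w_0',w_1,\ldots,w_k)\in L$, that is, $w\in BL$. So $BL$ is dense, and Proposition \ref{prop-rigid} gives $L=M^{k+1}$. After $k+1$ such replacements, $C$ is good. \qed

\section{Nilpotent group actions}\label{sec-nil}

Theorem \ref{thm-nil} needs no structure theory. We follow the PET-induction of \cite{HSY,CS}, arranged so that it uses only one recurrence property of the filter.

\begin{proof}[Proof of Theorem \ref{thm-nil}]
We may assume that $X$ has more than one point, that $\Gamma\neq\{e\}$, and that $\G$ is a single idempotent or the density filter. In the first case the hypothesis excludes the idempotent $0$. So $\G$ contains all cofinite sets.

Call $E\subseteq\Z$ {\em positive} if it meets every member of $\G$. This means that $E\in\G$ in the first case, and that $E$ has positive upper Banach density in the second. In both cases,
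\begin{equation}\label{positive}
E\text{ is positive}\ \Longrightarrow\ \{m:E\cap(E-m)\text{ is positive}\}\text{ is positive}.
\end{equation}
In the first case this is idempotency. In the second, the set on the right is syndetic, by Furstenberg's correspondence principle and Khintchine's recurrence theorem \cite{F}. Each $s\Z$ with $s\ne0$ is positive, so an element of finite order cannot be $\G$-mixing. Hence $\Gamma$ is torsion-free.

\medskip
\noindent{\bf Step 1.} {\em The polynomial group.}
\medskip

Replacing $g_i$ by $g_i(0)^{-1}g_i$, we may assume that the $g_i$ are distinct and that $g_i(0)=e$. Let $t$ exceed the degrees of all their exponents. For $i\geq1$, let $\Gamma_i$ be the $\lceil i/t\rceil$-th term of the lower central series of $\Gamma$. Then $[\Gamma_i,\Gamma_j]\subseteq\Gamma_{i+j}$, and $\Gamma_{D+1}=\{e\}$ for some $D$. Put $\partial_mg(n)=g(n+m)g(n)^{-1}$. For $j\geq1$, let $\QQ_j$ be the set of maps $g:\Z\to\Gamma$ such that every $\partial_{m_1}\cdots\partial_{m_i}g$, $i\geq0$, takes values in $\Gamma_{i+j}$. By the Lazard--Leibman theorem (see \cite{L98} and \cite[Appendix B]{GTZ}), each $\QQ_j$ is a group and $[\QQ_i,\QQ_j]\subseteq\QQ_{i+j}$. The group $\QQ_1$ contains the constants and all the $g_i$.

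Let $\PP_j$ be the group of $\Gamma$-polynomials $g\in\QQ_{D+1-j}$ with $g(0)=e$, and let $\PP=\PP_D$. These groups form a chain as in Section \ref{sec-PET}, with $\PP_0=\{e\}$. The maps $\s_m$, defined as before, give an action of $\Z$ on the set $\PP$. If $g\in\PP\cap\QQ_j$, then both $\partial_mg$ and the constant $g(m)=\partial_mg(0)$ lie in $\QQ_{j+1}$. Since $\s_mg=g(m)^{-1}(\partial_mg)g$, we obtain
\begin{equation}\label{conj}
\gamma^{-1}(\s_mg)\gamma\sim g\qquad(g\in\PP\setminus\{e\},\ m\in\Z,\ \gamma\in\Gamma).
\end{equation}

Moreover, for each $g\in\PP$, either $g(n)=g(1)^n$ for all $n$, or the maps $\s_mg$, $m\in\Z$, are all distinct. Indeed, the elements occurring in $g$ generate a finitely generated torsion-free nilpotent group, which embeds in a group of unitriangular integer matrices. For fixed $n$, the entries of $(\s_mg)(n)$ are polynomials in $m$. If they are periodic, they are constant.

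\medskip
\noindent{\bf Step 2.} {\em Every system in $\PP$ is jointly $\G$-mixing.}
\medskip

Singletons are trivial. Let $\cS=\{e,h_1,\ldots,h_s\}$ be normalized, and assume the claim for smaller weights. We first describe a reduction for the subsystem $\{e\}\cup\{h_i:i\in I\}$, where $I$ is non-empty. Fix non-empty open sets $U_0$ and $U_i$, $i\in I$, and suppose that
$$E=\Big\{n:U_0\cap\bigcap_{i\in I}h_i(n)^{-1}U_i=\emptyset\Big\}$$
is positive. Write $X=\bigcup_{j=1}^\ell\gamma_j^{-1}U_0$. By \eqref{positive} we can choose $m_1,\ldots,m_\ell$ successively, each from any prescribed member of $\G$, so that the sets $E_0=E$ and $E_j=E_{j-1}\cap(E_{j-1}-m_j)$ are positive. Put
$$f_{ij}=\gamma_j^{-1}(\s_{m_j}h_i)\gamma_j,\qquad V_{ij}=\gamma_j^{-1}h_i(m_j)^{-1}U_i .$$
Suppose that we can arrange
\begin{equation}\label{coinc}
\bigcap\{V_{ij}:f_{ij}=f\}\neq\emptyset\qquad\text{for every $f$ occurring among the $f_{ij}$}.
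\end{equation}
By \eqref{conj} and Lemma \ref{lem-PET}, the system $\{f_{ij}\}$ has smaller weight than $\cS$. So there are $n\in E_\ell$ and $x\in X$ with $f_{ij}(n)x\in V_{ij}$ for all $i,j$. This says that $h_i(m_j+n)\gamma_jx\in U_i$. Some $\gamma_jx$ lies in $U_0$, while $m_j+n\in E$. This contradiction shows that the complement of $E$ belongs to $\G$.

First take $I=\{i\}$. If $h_i(n)=T^n$, then $h_i$ is $\G$-mixing by hypothesis. Otherwise, by Step 1, all but finitely many choices of $m_j$ make $f_{ij}$ different from the earlier $f_{ij'}$. Then \eqref{coinc} is trivial. Hence every $h_i$ is $\G$-mixing.

Now take $I=\{1,\ldots,s\}$. For each $f$ that has occurred before stage $j$, let $V_f$ be the intersection of the sets attached to it so far; inductively, it is non-empty. Since each $h_i$ is $\G$-mixing, we can choose $m_j$ so that $\gamma_jV_f\cap h_i(m_j)^{-1}U_i\neq\emptyset$ for all such $f$ and all $i$. That is, $V_f\cap V_{ij}\neq\emptyset$. The maps $f_{1j},\ldots,f_{sj}$ are distinct, so each $f$ receives at most one new set at stage $j$. This gives \eqref{coinc} and completes the induction.
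\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-density}]
By \cite{HY04}, in a minimal weakly mixing system $(X,T)$ the set $\{n:U\cap T^{-n}V\neq\emptyset\}$ has lower Banach density one for all non-empty open $U,V$. So Theorem \ref{thm-nil} applies to the density filter. This filter is translation invariant and its members are syndetic, so they are thickly syndetic.
\end{proof}

\section{Further discussions}\label{sec-further}

Minimality cannot be omitted from Theorem \ref{thm-main}, even for linear iterates; compare \cite{Mo}. Let $X\subseteq\{0,1\}^\Z$ consist of the sequences whose support contains no three-term arithmetic progression, and let $T$ be the shift. Any two allowed words can be placed at any large distance from each other, with zeros elsewhere. So $T$ and $T^2$ are strongly mixing. Yet for $U=\{x:x_0=1\}$ we have $U\cap T^{-n}U\cap T^{-2n}U=\emptyset$ whenever $n\neq0$.

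Three questions are not settled here. First, does the pairwise criterion hold for nilpotent groups? Our proof uses commutativity to make the sets $\Lambda$ and $L(B_0,\ldots,B_k)$ invariant. Theorem \ref{thm-nil} avoids this issue only by assuming that all non-trivial elements are mixing. Second, for abelian groups and ordinary polynomials, does the pairwise criterion hold for the filter of sets of lower Banach density one? Third, is Theorem \ref{thm-general} true when $\PP/\PP_0$ is not finitely generated? Finite generation enters only through the choice of a maximal $H$ in Section \ref{sec-CH}.

\begin{thebibliography}{99}

\bibitem{Al} A. \'Alvarez, \textit{A saturation theorem for distinct-degree polynomials and an application to joint transitivity}, arXiv:2608.26570.

\bibitem{Au} J. Auslander, \textit{Minimal flows and their extensions}, North-Holland Mathematics Studies, 153, North-Holland, Amsterdam, 1988.

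\bibitem{B87} V. Bergelson, \textit{Weakly mixing PET}, Ergodic Theory Dynam. Systems, {\bf 7} (1987), 337--349.

\bibitem{BHM} V. Bergelson, I. J. H\aa land Knutson and R. McCutcheon, \textit{IP-systems, generalized polynomials and recurrence}, Ergodic Theory Dynam. Systems, {\bf 26} (2006), 999--1019.

\bibitem{BL96} V. Bergelson and A. Leibman, \textit{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc., {\bf 9} (1996), 725--753.

\bibitem{BM00} V. Bergelson and R. McCutcheon, \textit{An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc., {\bf 146} (2000), no. 695.

\bibitem{BM10} V. Bergelson and R. McCutcheon, \textit{Idempotent ultrafilters, multiple weak mixing and Szemer\'edi's theorem for generalized polynomials}, J. Anal. Math., {\bf 111} (2010), 77--130.

\bibitem{CS} Y. Cao and S. Shao, \textit{Topological mild mixing of all orders along polynomials}, arXiv:2103.10835.

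\bibitem{CZ} Y. Cao and J. Zhao, \textit{Topologically mildly mixing of higher orders along generalized polynomials}, arXiv:2401.03843.

\bibitem{DKS} S. Donoso, A. Koutsogiannis and W. Sun, \textit{Joint transitivity for linear iterates}, Forum Math. Sigma, {\bf 13} (2025).

\bibitem{F} H. Furstenberg, \textit{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, Princeton, N.J., 1981.

\bibitem{FK85} H. Furstenberg and Y. Katznelson, \textit{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Anal. Math., {\bf 45} (1985), 117--168.

\bibitem{G94} E. Glasner, \textit{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math., {\bf 64} (1994), 241--262.

\bibitem{G26} E. Glasner, \textit{On jointly transitive commuting minimal homeomorphisms}, arXiv:2607.05161.

\bibitem{GW06} E. Glasner and B. Weiss, \textit{On the interplay between measurable and topological dynamics}, Handbook of dynamical systems, Vol. 1B, 597--648, Elsevier, Amsterdam, 2006.

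\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \textit{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math., {\bf 176} (2012), 1231--1372.

\bibitem{HS} N. Hindman and D. Strauss, \textit{Algebra in the Stone--\v Cech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \textit{Topological correspondence of multiple ergodic averages of nilpotent group actions}, J. Anal. Math., {\bf 138} (2019), 687--715.

\bibitem{HY04} W. Huang and X. Ye, \textit{Topological complexity, return times and weak disjointness}, Ergodic Theory Dynam. Systems, {\bf 24} (2004), 825--846.

\bibitem{KKS} A. Koutsogiannis, B. Kuca and W. Sun, \textit{Structure of 2-step nilpotent ergodic averages for distinct-degree polynomials}, arXiv:2607.29368.

\bibitem{KO} D. Kwietniak and P. Oprocha, \textit{On weak mixing, minimality and weak disjointness of all iterates}, Ergodic Theory Dynam. Systems, {\bf 32} (2012), 1661--1672.

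\bibitem{L98} A. Leibman, \textit{Polynomial sequences in groups}, J. Algebra, {\bf 201} (1998), 189--206.

\bibitem{MQ} R. McCutcheon and A. Quas, \textit{Generalized polynomials and mild mixing}, Canad. J. Math., {\bf 61} (2009), 656--673.

\bibitem{Mo} T. K. S. Moothathu, \textit{Diagonal points having dense orbit}, Colloq. Math., {\bf 120} (2010), 127--138.

\bibitem{Q} J. Qiu, \textit{Polynomial orbits in totally minimal systems}, Adv. Math., {\bf 432} (2023), 109260.

\bibitem{Ru} D. J. Rudolph, \textit{$k$-fold mixing lifts to weakly mixing isometric extensions}, Ergodic Theory Dynam. Systems, {\bf 5} (1985), 445--447.

\bibitem{ZZ} R. Zhang and J. Zhao, \textit{Topological multiple recurrence of weakly mixing minimal systems for generalized polynomials}, arXiv:2101.06959.

\end{thebibliography}
\end{document}
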